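\documentclass[10pt]{article}
\usepackage[in]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A (Diaconu--Pa\c{s}ol)}
\newtheorem*{thmB}{Theorem B (Diaconu--Pa\c{s}ol)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\uX}{\underline{X}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
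\newcommand{\sW}{\mathscr{W}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\res}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{A Short Proof of the Diaconu--Pa\c{s}ol Inversion Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Diaconu and Pa\c{s}ol proved that a generating series of moments of quadratic
Dirichlet L-functions over $\F_q(x)$ is carried to its compositional inverse by $q\to 1/q.$ From
this they constructed the multiple Dirichlet series attached to these moments. We give a short
proof of both results. An affine change of variables removes the L-functions and leaves a series of
Jacobi symbols. The inversion formula for that series is then the trace formula for the dual of a
Kummer sheaf on affine space. No compactified moduli spaces and no perverse sheaves are used, and
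neither the inversion formula nor the existence of the multiple Dirichlet series requires the
theory of weights.
\end{abstract}

\tableofcontents

\section{Introduction}\label{section 1}

The multiple Dirichlet series attached to the $r$-th moment of quadratic Dirichlet L-functions has
a finite Weyl group of functional equations when $r\le 3,$ and it can then be obtained by averaging
over this group \cite{CG}. For $r\ge 4$ the group is infinite and no longer determines the series.
Diaconu and Pa\c{s}ol \cite{DP} replaced the functional equations by axioms, the main one being a
symmetry between the series and its local parts first observed by Chinta \cite{Ch}.

To state the axioms, fix an odd prime $p$ and let $q$ run over $p,p^2,\ldots.$ All polynomials in
$x$ are monic. The letter $\pi$ denotes an irreducible polynomial in $\F_q[x],$ with
$|\pi|=q^{\deg\pi}.$ We write $\chi_d(h)=(d/h)$ for the Jacobi symbol, and $d_0$ for the square-free
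part of $d,$ so that $d/d_0$ is a square. One looks for a series
\[
\mathcal{Z}=\sum_{\bn}\lambda(\bn;q)\,t_1^{k_1}\cdots t_r^{k_r}t_{r+1}^{l}
\qquad(\bn=(\kappa,l)=(k_1,\ldots,k_r,l)\in\mathbb{N}^{r+1})
\]
with the following properties, where $|\bn|$ is the sum of the entries of $\bn.$
\begin{enumerate}[label=(\roman*)]
\item We have $\lambda(\kappa,0;q)=q^{|\kappa|},$ $\lambda(0,l;q)=q^{l},$ and
$\lambda(\kappa,1;q)=0$ for $\kappa\ne0.$
\item Each coefficient is a finite sum $\lambda(\bn;p^e)=\sum_jc_j(w_j^e+\overline{w}_j^{\,e}),$
defined for all $e\in\mathbb{Z},$ and
\begin{equation}\label{eq: axiom}
\lambda(\bn;q)=\sum\chi_{d_0}(\hat m_1\cdots\hat m_r)\prod_{\pi}|\pi|^{|\nu_\pi|}\lambda(\nu_\pi;1/|\pi|).
\end{equation}
The sum is over the tuples $(m_1,\ldots,m_r,d)$ of degree $\bn.$ Here $\nu_\pi$ is the vector of
$\pi$-adic valuations of the tuple, and $\hat m_i$ is the part of $m_i$ prime to $d_0.$
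\item If $|\bn|\ge2,$ then $|w_j|>p^{(|\bn|+1)/2}$ for all $j.$
\end{enumerate}

Equation \eqref{eq: axiom} expresses $\lambda(\bn;q)-q^{|\bn|+1}\lambda(\bn;1/q)$ through earlier
coefficients. It can be solved only if that expression is antisymmetric under $q\to1/q,$ and the
main theorem of \cite{DP} supplies this antisymmetry.

We now state that theorem. Let $T=(t_1,\ldots,t_r)$ and $\uX=(X_m,Y_m,Z_m)_{m\ge1}$ be independent
variables. Write $\pm T^m=(\pm t_1^m,\ldots,\pm t_r^m),$ and put
\[
E(T)=\prod_{i=1}^r(1-t_i)^{-1},\qquad\tilde E(T,q)=E(T)E(qT),\qquad
\tilde Y_m=\frac{Y_m}{\tilde E(-T^m,q^m)},\qquad\tilde Z_m=\frac{Z_m}{\tilde E(T^m,q^m)}.
\]
For square-free $d\ne1,$ let $P_d(T)$ be the product of the values at $t_1,\ldots,t_r$ of the
numerator of the zeta function of the curve $y^2=d(x).$ Let $P_1(T)=\tilde E(T,q).$ With
$\chi_d^{\pm}(\pi)=(\pm1)^{\deg\pi}\chi_d(\pi)$ and $X^d=\prod_{\pi\mid d}X_{\deg\pi},$ set
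\[
M_d^{\pm}=P_d(\pm T)\,X^d\prod_{\chi_d^{\pm}(\pi)=-1}(1+\tilde Y_{\deg\pi})
\prod_{\chi_d^{\pm}(\pi)=1}(1+\tilde Z_{\deg\pi}).
\]
Summing over square-free $d,$ define
\[
C_{\mathrm{odd}}=\sum_{\deg d\ \mathrm{odd}}M_d^{+},\qquad
C_{\mathrm{even}}^{\pm}=-\tilde E(\pm T,q)+\sum_{\deg d\ \mathrm{even}}M_d^{\pm},\qquad
C_1=(C_{\mathrm{odd}},C_{\mathrm{even}}^{-},C_{\mathrm{even}}^{+}).
\]
Expanding the products gives the moment-sums $A_{\mathfrak n,\mathfrak i,\mathfrak j}(T,q)$ of
\cite[\S7.2]{DP}. Let $C_k$ be obtained from $C_1$ by changing $q,t_i,X_m,Y_m,Z_m$ into
$q^k,t_i^k,X_{km},Y_{km},Z_{km}.$ Finally, let $C(\uX,T,q)$ be the substitution sending
$(X_k,Y_k,Z_k)$ to $C_k$ for every $k\ge1.$ As functions of $q=p^e,$ its coefficients are finite
sums $\sum c_\beta\beta^e,$ so they can be evaluated at $1/q.$

\begin{thmA} --- For every $r$ and every odd prime power $q,$
\[
C(C(\uX,T,q),\,qT,\,1/q)=\uX.
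\]
\end{thmA}

This is \cite[Theorem 7.5]{DP}. Setting $X_m=Y_m=Z_m=0$ for $m\ge2$ gives the split case
\cite[Theorem 7.1]{DP}. The application is the following, from \cite[\S9]{DP}. A {\it Weil number} of
weight $m\in\mathbb{Z}$ is an algebraic number all of whose conjugates have modulus $p^{m/2},$ and a
{\it Weil integer} is a Weil number that is an algebraic integer.

\begin{thmB} --- For every $r\ge1$ there is a unique series $\mathcal{Z}$ satisfying
{\rm (i)--(iii)}. Moreover, for $|\bn|\ge2,$ the coefficient $\lambda(\bn;p^e)$ is a finite sum of
terms $c_{a,\alpha}\,p^{ae}\alpha^e.$ Here $a\in\mathbb{N},$ $\alpha$ is a Weil integer,
$c_{a,\alpha}\in\Q$ is unchanged when $\alpha$ is replaced by a conjugate, and the weight $m$ of
$\alpha$ satisfies $a+m\le|\bn|$ and $2a+m\ge|\bn|+2.$
\end{thmB}

The original proof of Theorem A has two stages. A calculus of differential operators in auxiliary
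variables reduces it to the terms free of $Y$ and $Z$ \cite[\S7]{DP}. Those terms are then treated by
Poincar\'e duality on stacks of admissible double covers and an analysis of their boundary strata
\cite[\S8]{DP}, extending work of Getzler \cite{Ge}. We know of no other proof of Theorem A.

The simplest construction of $\mathcal{Z}$ so far is that of Sawin \cite{Saw}, which applies to a
much larger class of series; see also \cite{SW}. He obtains the coefficients as trace functions of
intersection complexes on spaces of tuples of polynomials. Checking the axioms uses the
compatibility of the middle extension with products and with tensor induction, and the theory of
weights and purity for perverse sheaves.

From \cite{Saw} we take these spaces, the multiplicativity of resultants on them, and the idea of
combining duality with the scaling action. Three observations let us dispense with the rest of both
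proofs.
\begin{enumerate}
\item The Euler product of $P_d(T)$ can be absorbed into the variables $Y$ and $Z.$ So Theorem A
follows from the same statement for a series $\Phi$ of Jacobi symbols in which $T$ does not occur.
\item To invert $\Phi$ one does not need a self-dual sheaf. It suffices to extend a Kummer sheaf by
zero and take its dual. The trace of this dual at a point is an elementary character sum evaluated
at $1/q,$ so it can be factored by counting.
\item In solving \eqref{eq: axiom}, terms with $|w_j|=p^{(|\bn|+1)/2}$ cannot arise, simply because
character sums are real. This replaces purity.
\end{enumerate}
The pattern is that of Kazhdan--Lusztig theory \cite{KL1,KL2}; see \cite{Pr} for a general account.
The series $\Phi$ plays the role of the $R$-polynomials, and $\mathcal{Z}$ that of the
Kazhdan--Lusztig polynomials. The geometric input for Theorem A consists of the trace formula,
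duality and the K\"unneth formula, all on affine space. No result of \cite{DP} or \cite{Saw} is used
in the proofs.

The paper is organized as follows. Section \ref{section 2} fixes notation. Section \ref{section 3},
which is formal, relates $\Phi$ to $C$ and to \eqref{eq: axiom}. Section \ref{section 4} contains all
the geometry. Theorem A is proved in Section \ref{section 5}, and Theorem B in Section
\ref{section 6}.

\section{Preliminaries}\label{section 2}

{\it Resultants.} Let $\chi$ be the quadratic character of the finite field at hand, with
$\chi(0)=0.$ Let $\Res(d,h)$ be the product of $\theta'-\theta$ over the roots $\theta$ of $d$ and
$\theta'$ of $h,$ counted with multiplicity. If $f$ has roots $\theta_1,\theta_2,\ldots,$ let
$\Delta(f)=\prod_{i\ne j}(\theta_j-\theta_i).$ Since $\Res(d,\pi)$ is the norm of $d\bmod\pi,$ we have
$(d/h)=\chi(\Res(d,h)).$

{\it L-functions.} For square-free $d\ne1,$ the L-function
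$\prod_\pi(1-\chi_d(\pi)t^{\deg\pi})^{-1}$ is $(1-t)^{\epsilon}$ times the numerator of the zeta
function of $y^2=d(x),$ where $\epsilon=0$ for $\deg d$ odd and $\epsilon=1$ for $\deg d$ even
\cite{Ro}. Hence
\begin{equation}\label{eq: euler}
\prod_{\pi\nmid d}E\big(\chi_d^{\pm}(\pi)T^{\deg\pi}\big)=P_d(\pm T)/E(\pm T)^{\epsilon}.
\end{equation}
This also holds for $d=1,$ where both sides equal $E(\pm qT).$

{\it The substitution $q\to1/q.$} A function on $\mathbb{Z}$ is of {\it Lefschetz type} if it is a
finite sum $\phi(e)=\sum_\beta c_\beta\beta^e$ over distinct $\beta\in\mathbb{C}^\times.$ We call the
$\beta$ with $c_\beta\ne0$ its {\it frequencies}. By Vandermonde's determinant, the values at $e\ge1$
determine the $c_\beta.$ Applying this to $j\mapsto\phi(jM-1)$ for an integer $M\ge2,$ we get
\begin{equation}\label{eq: progression}
\phi(e)=0\ \text{ for all positive }e\equiv-1\!\!\pmod M\quad\Longrightarrow\quad\phi(-1)=0.
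\end{equation}
The basic example is attached to a polynomial $Q$ in $n$ variables over $\F_q.$ By the trace formula
(recalled in Section \ref{section 4}), the sums
\[
\sigma_Q(e)=\sum_{v\in\F_{q^e}^{\,n}}\chi(Q(v))\qquad(e\ge1)
\]
extend to a function of Lefschetz type with $c_\beta\in\mathbb{Z}.$

Let $\sE$ be the $\Q$-algebra of real-valued functions of Lefschetz type with all $c_\beta\in\Q.$ By
uniqueness of the expansion, they satisfy $c_{\bar\beta}=c_\beta.$ We write them as functions $c(q)$
of $q=p^e.$ If $c(q)\in\sE,$ then $c(q^m)\in\sE$ for every $m\in\mathbb{Z}.$

{\it Plethystic substitution.} We work with formal power series in $\uX$ and finitely many $t_i,$
whose coefficients are functions of $q.$ We give $t_i$ degree $1$ and $X_m,Y_m,Z_m$ degree $m.$ Let
$\psi^k$ change $q,t_i,X_m,Y_m,Z_m$ into $q^k,t_i^k,X_{km},Y_{km},Z_{km}.$ If $G$ is a triple of series
without constant term, $F\circ G$ is obtained from $F$ by substituting $\psi^mG$ for $(X_m,Y_m,Z_m)$
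for all $m.$ Since $\psi^k(F\circ G)=(\psi^kF)\circ G,$ this operation is associative. Its neutral
element is $I=(X_1,Y_1,Z_1).$

For series with coefficients in $\sE,$ put
\[
F^*(\uX,T,q)=F(\uX,qT,1/q).
\]
This is an involutive ring automorphism commuting with every $\psi^k,$ so
$(F\circ G)^*=F^*\circ G^*.$ As $C_k=\psi^kC_1,$ Theorem A is equivalent to
\begin{equation}\label{eq: goal}
C_1^*\circ C_1=I.
\end{equation}

\begin{remark}
This agrees with the meaning of $1/q$ in \cite{DP}. There, the coefficients of $\sum_dP_d(T),$ summed
over one factorization type, are written as $\sum_\alpha p_\alpha(q)\alpha$ with polynomials
$p_\alpha$ and Frobenius eigenvalues $\alpha.$ Their values at $1/q$ are
$\sum_\alpha p_\alpha(1/q)\alpha^{-1}$; see \cite[Definition 6.1 and the remark in \S9.2]{DP}. The
coefficients of $C$ are $\Q[q]$-linear combinations of these (for varying $r$) and of $1,$ and $q$ is
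replaced by $1/q$ in the combinations. Both steps amount to replacing $e$ by $-e.$
\end{remark}

\section{The series $\Phi$ and moments of character sums}\label{section 3}

For $a,b\in\{0,1\},$ define
\[
\Phi^{ab}=\sum\res{d}{h}X^dY^hZ^g,
\]
summed over the $d,h,g$ for which $dgh\ne1$ is square-free and $(\deg d,\deg h)\equiv(a,b)\pmod2.$
Here $Y^h$ and $Z^g$ are defined like $X^d.$ Multiplying all roots by a non-square $\xi\in\F_q$
preserves the monomial and multiplies $\Res(d,h)$ by $\xi^{\deg d\deg h}.$ Hence $\Phi^{11}=0.$ We set
\[
\Phi=(\Phi^{10},\Phi^{01},\Phi^{00}).
\]

\subsection{Twisted Euler products}\label{twisted}

Let $T=(t_1,\ldots,t_N),$ and give each index $i$ one of the {\it types} $X,Y,Z.$ For
$\bn\in\mathbb{N}^N,$ let $l(\bn)$ and $k(\bn)$ be the sums of the entries of types $X$ and $Y,$
respectively. The {\it parity} of $\bn$ is $(l(\bn),k(\bn))\bmod2.$

For a tuple of polynomials $\bff=(f_1,\ldots,f_N),$ let $d$ be the product of the $f_i$ of type $X,$
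$h$ the product of those of type $Y,$ and $f$ the product of all of them. Let $\nu_\pi\in\mathbb{N}^N$
be the vector of $\pi$-adic valuations of $\bff.$

Let $\sW$ be the set of series $W=\sum w(\bn;q)T^{\bn}$ over $\sE$ with constant term $1$ and no terms
of parity $(1,1).$ Splitting by parity, we identify $W=1+W^{10}+W^{01}+W^{00}$ with the triple
$(W^{10},W^{01},W^{00}).$ The coefficients of $W^*$ are $w^*(\bn;q)=q^{|\bn|}w(\bn;1/q).$ Modelled on
\eqref{eq: axiom}, define
\begin{equation}\label{eq: D}
\sD W=\sum_{\bff}\res{d_0}{h_0}\prod_{\pi\mid f}w^*(\nu_\pi;|\pi|)\;T^{\deg\bff}.
\end{equation}

\begin{lemma}\label{euler lemma} --- For $W\in\sW,$ we have $\sD W=\Phi\circ W^*.$
\end{lemma}

\begin{proof}
Only tuples with $d_0$ prime to $h_0$ contribute. For such a tuple, let $g$ be the product of the
primes dividing $f$ but not $d_0h_0.$ The tuples with given $(d_0,h_0,g)$ arise by choosing,
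independently for each $\pi\mid d_0h_0g,$ a non-zero $\nu_\pi$ of parity $(1,0),$ $(0,1)$ or $(0,0),$
according as $\pi$ divides $d_0,$ $h_0$ or $g.$ The sum of $w^*(\nu_\pi;|\pi|)T^{\nu_\pi\deg\pi}$ over
these choices is $\psi^{\deg\pi}$ of the corresponding component of $W^*.$ Also, $\deg\bff$ has parity
$(\deg d_0,\deg h_0).$ Thus the part of $\sD W-1$ of parity $(a,b)$ is $\Phi^{ab}\circ W^*.$
\end{proof}

The simplest case is $W_0=1+q(t_1+\cdots+t_N),$ for which $W_0^*=1+t_1+\cdots+t_N.$ Put
\[
S=\sD W_0=\Phi\circ W_0^*=\sum_{\bn}s(\bn;q)T^{\bn}.
\]
Only tuples with $f$ square-free contribute, so
\begin{equation}\label{eq: s}
s(\bn;q)=\sum_{\deg\bff=\bn}\chi(Q_{\bn}(\bff)),\qquad Q_{\bn}(\bff)=\Res(d,h)\,\Delta(f)^2.
\end{equation}
Here $Q_{\bn}$ is a polynomial over $\F_p$ in the $|\bn|$ non-leading coefficients of $\bff.$ Hence
$s(\bn;q)\in\sE,$ and $S\in\sW.$

\begin{lemma}\label{universal} --- Take $n$ variables of each type. Then $F\mapsto F\circ W_0^*$ is
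injective on homogeneous polynomials of degree $n$ in $\uX.$ The coefficients of $\Phi$ in degree $n$
are $\Q$-linear combinations, independent of $q,$ of the $s(\bn;q)$ with $|\bn|=n.$ In particular, they
lie in $\sE.$
\end{lemma}

\begin{proof}
The substitution replaces $X_m,Y_m,Z_m$ $(m\le n)$ by the first $n$ power sums in three disjoint sets
of $n$ variables, and these are algebraically independent. The resulting injective linear map has an
integer matrix, hence a left inverse over $\Q.$ Apply this inverse to the degree $n$ part of each
component of $\Phi\circ W_0^*=S.$
\end{proof}

It follows that $\Phi^*$ is defined, and that $\sD$ maps $\sW$ to itself.

\subsection{Removing the L-functions}

Now let $T=(t_1,\ldots,t_r)$ be as in Theorem A, and put
\[
U^+=E(T)+\frac{Z_1}{E(qT)},\qquad U^-=E(-T)+\frac{Y_1}{E(-qT)},\qquad
B=\Big(X_1,\ \frac{U^+-U^-}{2},\ \frac{U^++U^-}{2}-1\Big).
\]
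The triple $B$ has no constant term. The maps $G\mapsto B\circ G$ and $G\mapsto B^*\circ G$ are
invertible affine transformations of triples, with coefficients in $\sE[[T]].$

\begin{proposition}\label{conjugation} --- We have $\Phi\circ B=B^*\circ C_1.$ In particular, $C_1$
has coefficients in $\sE.$
\end{proposition}

\begin{proof}
Fix a square-free $d.$ Summing over the $h,g$ with $dgh$ square-free, we have
\[
X^d\sum_{h,g}(\pm1)^{\deg h}\res{d}{h}Y^hZ^g
=X^d\prod_{\pi\nmid d}\big(1+Z_{\deg\pi}+\chi_d^{\pm}(\pi)Y_{\deg\pi}\big).
\]
Substituting $B$ sends
\[
1+Z_m+Y_m\mapsto\psi^mU^+=E(T^m)(1+\tilde Z_m),\qquad
1+Z_m-Y_m\mapsto\psi^mU^-=E(-T^m)(1+\tilde Y_m).
\]
By \eqref{eq: euler}, the right-hand side therefore becomes $M_d^{\pm}/E(\pm T)^{\epsilon}.$ Summing
over $d$ of odd degree, and using $\Phi^{11}=0,$ gives $\Phi^{10}\circ B=C_{\mathrm{odd}}.$ Summing over
$d$ of even degree gives
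\[
(1+\Phi^{00}\pm\Phi^{01})\circ B=\frac{\tilde E(\pm T,q)+C_{\mathrm{even}}^{\pm}}{E(\pm T)}
=E(\pm qT)+\frac{C_{\mathrm{even}}^{\pm}}{E(\pm T)}=(U^{\pm})^*\circ C_1.
\]
The half-difference and half-sum of these two identities give the remaining components.
\end{proof}

\section{Cohomological interpretation of the character sums}\label{section 4}

Fix a prime $\ell\ne p$ and an isomorphism $\Ql\cong\mathbb{C}.$ Let $K$ be a bounded constructible
complex of $\Ql$-sheaves on $\A^n$ over $\F_q.$ Cohomology is taken over $\overline{\F}_q,$ $\Fr$ is the
geometric Frobenius, and traces on complexes are alternating sums. We use three standard facts; see
\cite[Rapport and Th.\ finitude]{SGA} and \cite[Exp.\ XVIII]{SGA4}.
\begin{itemize}
\item {\it Trace formula.} For $e\ge1,$ we have
$\sum_{v\in\F_{q^e}^{\,n}}\Tr(\Fr^e\mid K_v)=\Tr(\Fr^e\mid R\Gamma_c(K)).$
\item {\it Duality.} The complex $K^\vee=R\mathcal{H}om(K,\Ql)$ is bounded and constructible, and its
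formation commutes with smooth pullback. We have $K^{\vee\vee}\cong K$ and
$R\Gamma(K^\vee)\cong R\Gamma_c(K)^\vee(-n)[-2n].$
\item {\it K\"unneth formula.} We have $R\Gamma(K'\boxtimes K)\cong R\Gamma(K')\otimes R\Gamma(K)$ for
any such complex $K'$ on $\A^1.$
\end{itemize}

\subsection{Kummer sheaves on a cone}

Give the coordinates of $\A^n$ positive integer weights $b_1,\ldots,b_n,$ and define
$\gamma:\A^1\times\A^n\to\A^n$ by $\gamma(z,v)=(z^{2b_1}v_1,\ldots,z^{2b_n}v_n).$ The next lemma is well
known (see \cite[Lemma 4.5]{KL2} and \cite{Sp}), and we recall Springer's argument.

\begin{lemma}\label{contraction} --- If $\gamma^*K\cong\Ql\boxtimes K$ on $\mathbb{G}_m\times\A^n,$ then
the restriction $R\Gamma(K)\to K_0$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $K'$ be the extension by zero of the restriction of $K$ to $\A^n\setminus\{0\}.$ It satisfies the
same hypothesis, and we must show that $R\Gamma(K')=0.$ Since $\gamma^*K'$ vanishes along $z=0,$ it is
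isomorphic to $j_!\Ql\boxtimes K',$ where $j:\mathbb{G}_m\to\A^1$ is the inclusion. Now
$R\Gamma(j_!\Ql)=0,$ because $\A^1$ has the cohomology of the point $0.$ So $R\Gamma(\gamma^*K')=0.$ As
$\gamma(1,v)=v,$ the identity map of $R\Gamma(K')$ factors through $R\Gamma(\gamma^*K').$
\end{proof}

For a polynomial $Q$ on $\A^n$ over $\F_q,$ let $\sL_Q$ be the rank one Kummer sheaf of the double
cover $y^2=Q$ of $\{Q\ne0\},$ extended by zero to $\A^n.$ Its trace function is $\chi\circ Q.$ Hence
$\sigma_Q(e)=\Tr(\Fr^e\mid R\Gamma_c(\sL_Q))$ for all $e\in\mathbb{Z}.$ Define
\[
\tau_Q(v)=\Tr\big(\Fr\mid(\sL_Q^\vee)_v\big)\qquad(v\in\F_q^{\,n}).
\]

\begin{proposition}\label{tau} --- Let all polynomials, maps and points be defined over $\F_q.$
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\mu:\A^n\to\A^n$ is \'etale at $v,$ and $Q\circ\mu=uQ'$ with $u(v)\ne0,$ then
$\tau_Q(\mu(v))=\chi(u(v))\,\tau_{Q'}(v).$
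\item If $Q$ is homogeneous for some positive weights, then
\[
\tau_Q(0)=q^n\sigma_Q(-1)\qquad\text{and}\qquad\sum_{v\in\F_q^{\,n}}\tau_Q(v)=q^n\chi(Q(0)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Near $v,$ we have $\mu^*\sL_Q\cong\sL_u\otimes\sL_{Q'},$ and $\sL_u$ is lisse and self-dual. Take
duals.

(b) The polynomial $Q(\gamma(z,v))$ is $Q(v)$ times an even power of $z.$ So $\sL_Q$ satisfies the
hypothesis of Lemma \ref{contraction}. So does $\sL_Q^\vee,$ since $\gamma$ and the projection are
smooth on $\mathbb{G}_m\times\A^n.$ By the lemma, duality and the trace formula,
\begin{align*}
\tau_Q(0)&=\Tr(\Fr\mid R\Gamma(\sL_Q^\vee))=q^n\,\Tr(\Fr^{-1}\mid R\Gamma_c(\sL_Q))=q^n\sigma_Q(-1),\\
\sum_v\tau_Q(v)&=\Tr(\Fr\mid R\Gamma_c(\sL_Q^\vee))=q^n\,\Tr(\Fr^{-1}\mid R\Gamma(\sL_Q))=q^n\chi(Q(0)).
\qedhere
\end{align*}
\end{proof}

From now on we use the function $\tau_Q$ only through (a) and (b).

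\subsection{The local computation}

We apply this to the polynomial $Q_{\bn}$ of \eqref{eq: s}, on the affine space of tuples of degree
$\bn=(n_1,\ldots,n_N).$ The origin is the tuple $(x^{n_1},\ldots,x^{n_N}).$ Being homogeneous in the
roots, $Q_{\bn}$ is homogeneous when the coefficient of $x^{n_i-j}$ in $f_i$ has weight $j.$

\begin{proposition}\label{local} --- For every tuple $\bff$ of degree $\bn$ over $\F_q,$
\[
\tau_{Q_{\bn}}(\bff)=\res{d_0}{h_0}\prod_{\pi\mid f}s^*(\nu_\pi;|\pi|).
\]
\end{proposition}

\begin{proof}
We deform $\bff$ separately at each of its roots. For each $\pi\mid f,$ choose a root $\theta_\pi,$ and
let $\bg_\pi$ be a variable tuple of degree $\nu_\pi$ over $\F_q(\theta_\pi).$ Expanding its
coefficients in an $\F_q$-basis identifies the space of families $\bg=(\bg_\pi)$ with $\A^n$ over
$\F_q,$ where $n=\sum_\pi|\nu_\pi|\deg\pi=|\bn|.$ For any root $\theta$ of $\pi,$ put $\nu_\theta=\nu_\pi,$
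and let $\bg_\theta$ be obtained from $\bg_\pi$ by applying $\theta_\pi\mapsto\theta$ to the basis. Over
$\overline{\F}_q,$ the non-leading coefficients of all the $\bg_\theta$ form a system of linear
coordinates on $\A^n.$ Define
\[
Q'(\bg)=\prod_\theta Q_{\nu_\theta}(\bg_\theta),\qquad\mu(\bg)=\prod_\theta\bg_\theta(x-\theta),
\]
where $\theta$ runs over the distinct roots of $f$ and tuples are multiplied componentwise. Both are
products of norms, so they are defined over $\F_q.$ Moreover, $Q'$ is weighted homogeneous and
$\mu(0)=\bff.$

The differential of the $i$-th component of $\mu$ at $0$ is
\[
(\dot g_{\theta,i})_\theta\longmapsto
f_i\sum_\theta\frac{\dot g_{\theta,i}(x-\theta)}{(x-\theta)^{\nu_{\theta,i}}},
\]
where $\dot g_{\theta,i}$ is any polynomial, monic or not, of degree less than $\nu_{\theta,i}.$ This
map is bijective by the uniqueness of partial fractions. So $\mu$ is \'etale at $0.$

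Next, $Q_{\bn}(\mu(\bg))$ is a product of differences of roots. The differences within a single factor
$\bg_\theta(x-\theta)$ make up $Q'.$ The others make up a product $u$ of resultants. Thus
$Q_{\bn}\circ\mu=uQ',$ where $u$ is a polynomial, necessarily over $\F_q,$ and
\[
u(0)=\prod_{\theta\ne\theta'}(\theta'-\theta)^{\,l(\nu_\theta)k(\nu_{\theta'})+2|\nu_\theta||\nu_{\theta'}|}\ne0.
\]
Proposition \ref{tau} now gives
\[
\tau_{Q_{\bn}}(\bff)=\chi(u(0))\,\tau_{Q'}(0)=\chi(u(0))\,q^n\sigma_{Q'}(-1).
\]

To compute $\sigma_{Q'}(-1),$ take $e\ge1$ prime to every $\deg\pi.$ Then
$\F_q(\theta_\pi)\otimes_{\F_q}\F_{q^e}$ is a field with $|\pi|^e$ elements, and its quadratic character
is that of $\F_{q^e}$ composed with the norm. Hence
\[
\sigma_{Q'}(e)=\prod_\pi s(\nu_\pi;|\pi|^e).
\]
Both sides are of Lefschetz type in $e,$ so by \eqref{eq: progression} they also agree at $e=-1.$ That
is, $q^n\sigma_{Q'}(-1)=\prod_\pi s^*(\nu_\pi;|\pi|).$

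It remains to identify the sign. If some $\nu_\pi$ has parity $(1,1),$ then $s^*(\nu_\pi;|\pi|)=0$
because $S\in\sW,$ and both sides of the proposition vanish. Otherwise, group the factors of $u(0)$ by
the minimal polynomials $\pi,\pi'$ of $\theta,\theta'.$ A pair with $\pi=\pi'$ contributes an even power
of $\Delta(\pi)\in\F_q^\times,$ and any other pair contributes a power of $\Res(\pi,\pi').$ Therefore
\[
\chi(u(0))=\prod_{\pi\ne\pi'}\res{\pi}{\pi'}^{l(\nu_\pi)k(\nu_{\pi'})}=\res{d_0}{h_0}.\qedhere
\]
\end{proof}

\section{The main theorem}\label{section 5}

\begin{thm}\label{Phi} --- We have $\Phi^*\circ\Phi=\Phi\circ\Phi^*=I.$ Consequently, $\sD$ is an
involution of $\sW.$
\end{thm}

\begin{proof}
By \eqref{eq: D} and Proposition \ref{local}, the coefficient of $T^{\bn}$ in $\sD S$ is
$\sum_{\bff}\tau_{Q_{\bn}}(\bff).$ By Proposition \ref{tau}(b), it equals $q^{|\bn|}\chi(Q_{\bn}(0)).$ If
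$|\bn|\le1,$ then $Q_{\bn}=1.$ If $|\bn|\ge2,$ then $Q_{\bn}(0)=0,$ since $x^{|\bn|}$ has a repeated
root. Thus
\[
\sD S=W_0.
\]
By Lemma \ref{euler lemma}, this says $\Phi\circ S^*=W_0.$ Applying $*,$ and recalling that
$S=\Phi\circ W_0^*,$ we obtain
\[
\Phi^*\circ\Phi\circ W_0^*=W_0^*
\]
for any number of variables of each type. By Lemma \ref{universal}, $\Phi^*\circ\Phi=I.$ Applying $*$
again gives $\Phi\circ\Phi^*=I.$ Finally, $\sD\sD W=\Phi\circ(\Phi\circ W^*)^*=\Phi\circ\Phi^*\circ W=W.$
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{conjugation} and its image under $*$ read $B^*\circ C_1=\Phi\circ B$ and
$B\circ C_1^*=\Phi^*\circ B^*.$ Hence
\[
B\circ C_1^*\circ C_1=\Phi^*\circ B^*\circ C_1=\Phi^*\circ\Phi\circ B=B.
\]
Since $G\mapsto B\circ G$ is injective, $C_1^*\circ C_1=I,$ which is \eqref{eq: goal}.
\end{proof}

\begin{exmp}
Take one variable of type $X$ and one of type $Y.$ Then $s(2,0;q)=q^2-q$ and $s(2,1;q)=q-q^2,$ so
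$s^*(2,0;q)=1-q$ and $s^*(2,1;q)=q^2-q.$ Three kinds of pairs $(d,h)$ contribute to the coefficient of
$t_1^2t_2$ in $\sD S.$ Those with $dh$ square-free give $q-q^2.$ Those with $d$ a square prime to $h$
give $q(q-1)(1-q).$ Those with $d=h^2$ give $q(q^2-q).$ The total is $0,$ in agreement with $\sD S=W_0.$
\end{exmp}

\section{Constructing the multiple Dirichlet series}\label{section 6}

We now prove Theorem B. As in \cite[\S9]{DP}, each coefficient is obtained as the dominant half of an
antisymmetric expression; compare \cite{KL1} and \cite[\S2.2]{Pr}. In the notation of
\S\ref{twisted}, give $t_1,\ldots,t_r$ type $Y$ and $t_{r+1}$ type $X.$ As before, write
$\lambda^*(\bn;q)=q^{|\bn|}\lambda(\bn;1/q).$

\subsection{Uniqueness and existence}

{\it Uniqueness.} Condition (i) fixes the coefficients with $|\bn|\le1.$ Let $n=|\bn|\ge2.$ In
\eqref{eq: axiom}, the $q$ tuples consisting of powers of a single linear polynomial contribute
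$q\lambda^*(\bn;q).$ All other tuples have $|\nu_\pi|<n$ for every $\pi.$ So
$\lambda(\bn;q)-q\lambda^*(\bn;q)$ is determined by coefficients of lower degree. By (iii), the
frequencies of the first term have modulus greater than $p^{(n+1)/2},$ and those of the second have
modulus less than $p^{(n+1)/2}.$ Hence $\lambda(\bn;q)$ is determined.

{\it Existence.} For $\mathcal{Z}\in\sW,$ a tuple contributes to \eqref{eq: axiom} only if no $\nu_\pi$
has parity $(1,1),$ and then $\chi_{d_0}(\hat m_1\cdots\hat m_r)=(d_0/h_0).$ So for $\mathcal{Z}\in\sW,$
\eqref{eq: axiom} says that $\sD\mathcal{Z}=\mathcal{Z}.$ As above, for $\bn\ne0,$ the coefficient of
$T^{\bn}$ in $\sD W$ is
\begin{equation}\label{eq: triangular}
q\,w^*(\bn;q)+\big(\text{terms involving only the $w(\bn';\,\cdot\,)$ with $|\bn'|<|\bn|$}\big).
\end{equation}

We construct a fixed point degree by degree. Let $n\ge2,$ and suppose that $W\in\sW$ has degree less
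than $n$ and agrees with $\sD W$ in degrees less than $n.$ For $n=2,$ take $W=W_0.$ For $|\bn|=n,$ let
$\rho(\bn;q)\in\sE$ be the coefficient of $T^{\bn}$ in $\sD W.$ By \eqref{eq: triangular}, the
coefficient of $T^{\bn}$ in $\sD\sD W$ is $\rho+q\rho^*.$ But $\sD\sD W=W$ by Theorem \ref{Phi}, so
\[
\rho+q\rho^*=0.
\]
Writing $\rho(\bn;p^e)=\sum c_\beta\beta^e,$ this means $c_{p^{n+1}/\beta}=-c_\beta.$ If
$|\beta|^2=p^{n+1},$ then $p^{n+1}/\beta=\bar\beta,$ and $c_{\bar\beta}=c_\beta$ forces $c_\beta=0.$ Hence
\[
\lambda(\bn;p^e):=\sum_{|\beta|^2>p^{n+1}}c_\beta\beta^e
\]
satisfies $\lambda-q\lambda^*=\rho.$ It lies in $\sE,$ and it vanishes if $\bn$ has parity $(1,1).$ By
\eqref{eq: triangular}, the series $W+\sum_{|\bn|=n}\lambda(\bn;q)T^{\bn}$ agrees with its image under
$\sD$ in degrees at most $n.$ In the limit we obtain $\mathcal{Z}\in\sW$ satisfying (ii) and (iii).

{\it The initial conditions.} Let $\Sigma$ be the set of $\bn=(\kappa,l)$ with $\kappa=0$ or $l\le1.$ For
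$\bn\in\Sigma,$ every $\nu_\pi$ in \eqref{eq: axiom} lies in $\Sigma,$ so the uniqueness argument applies
to $\Sigma$ alone. The values prescribed in (i) agree with $W_0$ in degrees at most $1,$ and they satisfy
(iii). It therefore suffices to check that they satisfy \eqref{eq: axiom}.

If $\kappa=0$ or $l=0,$ each of the $q^{|\bn|}$ terms equals $1,$ as required. If $l=1,$ the local factor
at $d$ removes the tuples with $d\mid m_1\cdots m_r,$ and the sum is $\sum\chi_d(m_1\cdots m_r).$ For
linear $d,$ the L-function of $\chi_d$ is $1.$ So this sum is $q$ if $\kappa=0,$ and $0$ otherwise. This
proves the first assertion of Theorem B.

\subsection{The coefficients in terms of Weil numbers}

The second assertion is about weights, and it needs two more classical results.
\begin{itemize}
\item Deligne \cite[(3.3.4)]{De}: if a sheaf on a variety over $\F_p$ is punctually pure of weight $0,$
then the Frobenius eigenvalues on its compactly supported cohomology are Weil numbers.
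\item Fatou \cite{Fa}: if a rational function has a Taylor series with integer coefficients, then the
reciprocals of its poles are algebraic integers.
\end{itemize}

Let $\sE_0\subset\sE$ be the subalgebra of functions whose frequencies are Weil integers and whose
$c_\beta$ are constant on Galois orbits. The last condition is equivalent to the values being rational.
This subalgebra is stable under $q\mapsto q^m$ for $m\ge1.$ It is also stable under discarding all
frequencies of a given modulus.

We claim that $s(\bn;q)\in q\sE_0$ for $\bn\ne0,$ for any choice of types. By Deligne's theorem applied
to $\sL_{Q_{\bn}},$ the frequencies are Weil numbers. Translations $x\mapsto x+\theta$ by $\theta\in\F_q$
preserve the summands of \eqref{eq: s}. The stabilizer of a tuple with $f$ square-free acts freely on the
roots of $f,$ so its order divides $|\bn|.$ Hence $|\bn|\,s(\bn;q)/q$ is an integer for every $q=p^e$ with
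$e\ge1.$ Fatou's lemma, applied to the generating function of these integers, proves the claim. By Lemma
\ref{universal}, the coefficients of $\Phi$ lie in $q\sE_0.$

We now show by induction that $\lambda(\bn;q)$ and $\lambda^*(\bn;q)$ lie in $\sE_0.$ This is clear for
$|\bn|\le1.$ In the inductive step, $\rho$ is a coefficient of $\Phi\circ W^*,$ so $\rho\in q\sE_0.$ Both
$\lambda$ and $-q\lambda^*$ arise from $\rho$ by discarding frequencies according to their modulus, so they
lie in $q\sE_0$ as well.

Finally, let $n=|\bn|\ge2,$ and let $\beta$ be a frequency of $\lambda(\bn;q).$ Write $\beta=p^a\alpha$ with
$\alpha$ an algebraic integer and $a\ge0$ maximal, and let $m$ be the weight of $\alpha.$ Condition (iii)
gives $2a+m\ge n+2.$ The number $p^n/\beta=p^{n-a-m}\bar\alpha$ is a frequency of $\lambda^*(\bn;q),$ so it
is an algebraic integer, whereas $\bar\alpha/p$ is not. Thus $a+m\le n.$ This completes the proof of
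Theorem B. \qed

\begin{remark}
At $T=0,$ Proposition \ref{conjugation} expresses the coefficients of $\Phi$ linearly in the moment-sums
$A_{\mathfrak n,\mathfrak i,\mathfrak j}(0,q).$ So every frequency of $\lambda(\bn;q)$ lies in the group
generated by $p$ and the frequencies of these moment-sums. Up to powers of $p,$ the latter are the
Frobenius eigenvalues on the cohomology of local systems on $\mathscr{H}_g[2]$ in terms of which
\cite[\S9]{DP} describes the coefficients.
\end{remark}

\end{document}
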